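# Every set of positive measure contains an infinite polynomial progression

Claude

*Autonomous unpublished manuscript*

## §1. Definitions and the main theorem

**1. Definition.** (1) $\mu$ is Lebesgue measure on $\mathbb R$ or on $\mathbb T=\mathbb R/\mathbb Z$. Sets of positive measure are assumed to be measurable.

(2) An *exponent sequence* is a strictly increasing sequence $\bar\alpha=\langle\alpha_n:n\ge1\rangle$ of positive rationals.

(3) Given $\bar\alpha$ and a sequence $\bar c=\langle c_n:n\ge 1\rangle$ of positive reals, put $p_n(t)=c_nt^{\alpha_n}$. For a set $E$ and a point $x$ let
$$T(E,x)=\{t>0:\ x+p_n(t)\in E\text{ for every }n\ge1\}.$$

(4) The pair $(\bar\alpha,\bar c)$ is *universal* if for every $E\subseteq\mathbb R$ of positive measure there is an $x$ with $T(E,x)\ne\emptyset$.

**2. Theorem.** For every exponent sequence $\bar\alpha$ there are numbers $\delta_n\in(0,1)$ such that $(\bar\alpha,\bar c)$ is universal whenever
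$$c_{n+1}\le\delta_nc_n\qquad\text{for all }n\ge1.\tag{1}$$
Moreover, for every measurable $E\subseteq\mathbb R$, almost every $x\in E$ and every $r>0$, the set $T(E,x)\cap(0,r)$ has Hausdorff dimension $1$.

In particular there is one sequence $\bar c$ such that every set of positive measure contains, for some $x$ and some $t>0$, the whole progression
$$x,\quad x+c_1t,\quad x+c_2t^2,\quad x+c_3t^3,\quad\dots$$

**3. Outline and discussion.** Shelah's characterization of the null-additive sets [16, Theorem 13] rests on two facts about the Cantor group. Given a closed set $E$ of positive measure, every sufficiently thin tree has a positive measure of translates inside $E$. However, no single unbounded bound on the width of the tree works for all $E$. On the line, Komjáth [12] showed that no infinite set can be translated into all subsets of $[0,1]$ of measure close to $1$.

How much must be added to the translations before one infinite pattern fits into every set of positive measure? Erdős conjectured in 1974 that dilations are not enough: for each infinite $A$, some set of positive measure contains no copy $x+tA$ with $t\neq0$. See [10] for a survey. The conjecture is known for slowly decreasing sequences [6, 7], sums of three infinite sets [3], geometric sequences [15], sequences with ratios bounded below [9], and uncountable sets [17]. Burgin and Yip [5] prove avoidance theorems for polynomial and analytic images.

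In the other direction, Feng, Lai and Xiong [8] embed every lacunary sequence in every set of positive measure by a bi-Lipschitz map. Their map depends on the set, so it uses infinitely many parameters. We know of no published infinite pattern with finitely many parameters that occurs in all sets of positive measure.

By Theorem 2, a single parameter besides the translation is enough, and by Komjáth's theorem this number is the least possible. Erdős's pattern is the case $\alpha_n\equiv1$, and our exponents may all be as close to $1$ as we wish. In §4 we deduce that his conjecture becomes false if the dilation is followed by one fixed map whose bi-Lipschitz constant is arbitrarily close to $1$. The conjecture itself is not decided here, since the proof needs distinct exponents.

A finite pattern fits into $E$ by the density theorem once $t$ is small. Theorems which bound $t$ from below for finite polynomial progressions go back to Bourgain [4]; see [14] for arbitrary length. Those bounds depend on the number of terms. In Lemma 12 both the required density, $0.99$, and the range $t\ge\frac12$ are independent of the number of terms.

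We use one deep result, the smoothing inequality of Kosz, Mirek, Peluse, Wan and Wright [13], stated in 6. The $\delta_n$ depend on its constants, and we do not compute them.

Theorem 2 is proved in §2. In §3 we see that its estimate for the size of $T(E,x)$ is essentially the best possible, and that some decay of $\bar c$ must be assumed.

## §2. Proof of Theorem 2

**4. Notation.** (1) We fix $\bar\alpha$ and put $J=[\frac12,1]$. The length of an interval $I$ is $|I|$.

(2) Sets and functions on $\mathbb T$ are identified with $1$-periodic ones on $\mathbb R$. For a function on $\mathbb T$, the norm $\|f\|_1$ is taken over one period. Fourier transforms use the kernel $e^{-2\pi i\xi\cdot z}$.

(3) A *dyadic number* is a number $2^{-k}$ with $k\ge0$ an integer. For dyadic $\rho$, the *dyadic intervals* of length $\rho$ are the intervals $[i\rho,(i+1)\rho)$. We write $D_\rho f(y)$ for the mean of $f$ on the one which contains $y$.

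**5. Outline of the proof.** For each $x$ we build measures $\nu^x_m$ on $J$, carried by parameters $t$ for which the first $m$ points of the pattern are close to $E$. In passing from $m-1$ to $m$ we look at $E$ on a finer scale and add the $m$-th point.

The finer structure of $E$ does no harm to the old points, by Lemma 8. Here it is essential that the lemma is uniform in $c_m$, which is extremely small.

The new point may fall into an interval in which $E$ is sparse. Only a certain range of lengths matters, and different $m$ have disjoint ranges (Lemma 11). The measure $\nu^x_{m-1}$ does not depend on the position of $x$ at the scale $c_m$. So on averaging over $x$, the mass lost at step $m$ is bounded by twice the total length of these intervals, and the losses are summable.

After each step we restore the mass on short intervals, but we never multiply it by more than $2$. This capped reweighting is similar to the distortion method for covering systems [1].

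**6. Theorem** (Kosz, Mirek, Peluse, Wan and Wright [13, Theorem 6.1], real case). Let $m\ge2$, let $1\le d_1<\dots<d_m$ be integers, and let $e_1,\dots,e_m$ be the standard basis of $\mathbb R^m$. There are $C,\kappa>0$ with the following property. Suppose that $F_1,\dots,F_m\in L^2\cap L^m(\mathbb R^m)$, that $\lambda\ge1$, and that for some $j$ the transform $\widehat F_j$ vanishes on $\{\xi:|\xi_j|\le\lambda\}$. Then
$$\int_{\mathbb R^m}\Big|\int_0^1\prod_{n=1}^mF_n(z+u^{d_n}e_n)\,du\Big|\,dz\le C\lambda^{-\kappa}\prod_{n=1}^m\|F_n\|_{L^m}.$$

In [13] the averages are taken over $[0,N]$, and a negative power of $N$ is allowed as an additional error. For monomials, the change of scale $z_n\mapsto N^{d_n}z_n$ with $N\to\infty$ gives the form above.

The next lemma projects this inequality to one dimension. Becker and Krause [2] use such a scaling and projection. What we need from it is that the constants do not depend on the coefficients.

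**7. Lemma.** For every $m\ge1$ there are $C,\kappa>0$, depending only on $\alpha_1,\dots,\alpha_m$, such that the following holds. Let $I\subseteq J$ be an interval, let $c_1,\dots,c_m>0$ and $\lambda\ge1$, and let $f_1,\dots,f_m$ be bounded measurable functions on $\mathbb T$. Suppose that for some $j$ we have $\widehat f_j(k)=0$ whenever $|k|c_j\le\lambda$. Then
$$\Big\|\int_I\prod_{n=1}^mf_n(\,\cdot+c_nt^{\alpha_n})\,dt\Big\|_1\le C\lambda^{-\kappa}\prod_{n=1}^m\|f_n\|_\infty .$$

*Proof.* We may assume that $|f_n|\le1$, and that $m\ge2$, since a factor equal to $1$ can be appended. By enlarging $C$ we may assume that $\lambda$ is large. Let $q$ be a common denominator of $\alpha_1,\dots,\alpha_m$, put $d_n=q\alpha_n$, and let
$$S_v(x)=\int_0^v\prod_{n=1}^mf_n(x+c_nu^{d_n})\,du .$$

We first estimate $S_1$. Take a Schwartz function $\phi\ge0$ on $\mathbb R^m$ with $\int\phi^m=1$ and with $\widehat\phi$ supported in the unit ball. Write $c=(c_1,\dots,c_m)$. For $x\in\mathbb T$ and $L\ge1$ put
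$$F_n(z)=f_n(x+c\cdot z)\,\phi(z/L).$$
Then $\|F_n\|_{L^m}\le L$. Expanding $f_j$ in its Fourier series, we see that $\widehat F_j$ is supported within distance $1/L$ of the points $kc$ with $\widehat f_j(k)\ne0$. So it vanishes for $|\xi_j|\le\lambda/2$.

Uniformly in $u\in[0,1]$, the function $\prod_n\phi((z+u^{d_n}e_n)/L)$ differs from $\phi(z/L)^m$ by $O(L^{m-1})$ in $L^1(\mathbb R^m)$. Hence Theorem 6 gives, uniformly in $x$,
$$\int_{\mathbb R^m}\phi(z/L)^m\,|S_1(x+c\cdot z)|\,dz\le C(\lambda/2)^{-\kappa}L^m+O(L^{m-1}).$$
Integrate over $x\in\mathbb T$, divide by $L^m$ and let $L\to\infty$. We get $\|S_1\|_1\le C(\lambda/2)^{-\kappa}$.

Now let $2^{-1/q}\le v\le1$. Then $S_v/v$ is the function $S_1$ formed with the coefficients $c_nv^{d_n}$. Since $v^{d_j}\ge2^{-\alpha_m}$, these satisfy the hypothesis with $2^{-\alpha_m}\lambda$ in place of $\lambda$. Thus $\|S_v\|_1\le C'\lambda^{-\kappa}$.

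Finally, let $a^q$ and $b^q$ be the endpoints of $I$. Substituting $t=u^q$ and integrating by parts, we write the integral over $I$ as
$$qb^{q-1}S_b-qa^{q-1}S_a-\int_a^bS_u\,d(qu^{q-1}).$$
Its norm is at most $3qC'\lambda^{-\kappa}$. ∎

**8. Lemma.** For every $m\ge1$ and $\varepsilon\in(0,1)$ there is $\eta\in(0,1)$, depending only on $\varepsilon,\alpha_1,\dots,\alpha_m$, with the following property. Let $I\subseteq J$ be an interval, let $c_1,\dots,c_m>0$, and let $f_1,\dots,f_m:\mathbb T\to[0,1]$ be measurable. If $j\le m$ and $\rho\le\eta c_j$ is dyadic, then replacing $f_j$ by $D_\rho f_j$ changes
$$\int_I\prod_{n=1}^mf_n(\,\cdot+c_nt^{\alpha_n})\,dt$$
by at most $\varepsilon$ in $L^1(\mathbb T)$.

*Proof.* The change is the same integral with $h=f_j-D_\rho f_j$ in the $j$-th place. We have $|h|\le1$. Since $h$ has mean zero on each dyadic interval of length $\rho$, its primitive $H(y)=\int_0^yh$ satisfies $|H|\le\rho$.

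Fix a Schwartz function $\chi$ on $\mathbb R$ with $\widehat\chi=1$ on $[-1,1]$. With the constants of Lemma 7, choose $\lambda\geq 1$ so that $2C\lambda^{-\kappa}\le\varepsilon/2$. Then choose $\eta$ so that $\|\chi'\|_{L^1}\eta\lambda\le\varepsilon/2$.

Put $R=c_j/\lambda$, $\chi_R(y)=R^{-1}\chi(y/R)$ and $h_0=h*\chi_R=H*\chi_R'$. Then
$$|h_0|\le\|\chi'\|_{L^1}\,\rho/R\le\varepsilon/2,$$
so $h_0$ contributes at most $\varepsilon/2$. The function $h-h_0$ is bounded by $2$, and its $k$-th Fourier coefficient vanishes for $|k|c_j\le\lambda$. By Lemma 7 it also contributes at most $\varepsilon/2$. ∎

**9. The choice of the constants.** Fix increasing powers of two $N_m\ge2^{m^2}$, $m\geq1$. Let $\mathcal I_m$ be the partition of $[\frac12,1)$ into $N_m$ half-open intervals of length $\ell_m=1/(2N_m)$. Each partition refines the preceding one. Put
$$\gamma_m=\frac1{100\,m\,4^m}.$$
Let $\eta_m$ be given by Lemma 8 for $m$ and $\varepsilon=\gamma_m/N_m$, and define
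$$\delta_m=\tfrac14\gamma_{m+1}\eta_{m+1}.$$

Until the end of Lemma 12 we assume that $\bar c$ satisfies (1), that $c_1\le1$, and that $E\subseteq\mathbb T$ is closed with $\mu(E)\ge0.99$.

Let $\rho_0=1$, and for $m\ge1$ let $\rho_m$ be the largest dyadic number $\le\eta_{m+1}c_m$. For $m\ge0$ let $\sigma_m$ be the least dyadic number $\ge c_{m+1}$. For $m\ge1$ we have $\sigma_m<2\delta_mc_m$ and $\rho_m>\frac12\eta_{m+1}c_m$. It follows that
$$\sigma_m\le\gamma_{m+1}\rho_m,\qquad \rho_m\le c_m\le\sigma_{m-1}\le\rho_{m-1}\qquad(m\ge1).\tag{2}$$

For $x\in\mathbb T$ let $x_m$ be the left endpoint of the dyadic interval of length $\sigma_m$ which contains $x$. Put $g_m=D_{\rho_m}1_E$, and for $t\in J$ define
$$w_0=1,\qquad w_m(x,t)=\prod_{n=1}^mg_m(x_m+p_n(t)),$$
$$v_m(x,t)=w_{m-1}(x,t)\,g_m(x+p_m(t)).$$
All these functions take values in $[0,1]$. Finally, let
$$\Delta_m(x)=\sum_{I\in\mathcal I_m}\Big|\int_I\big(w_m(x,t)-v_m(x,t)\big)\,dt\Big| .$$

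**10. Lemma.** $\|\Delta_m\|_1\le3m\gamma_m$ for every $m\geq1$.

*Proof.* We turn $w_m$ into $v_m$ in three steps. Each step contributes at most $m\gamma_m$ to $\|\Delta_m\|_1$.

First, replace $x_m$ by $x$ in all $m$ factors. For fixed $s$, the values $g_m(x_m+s)$ and $g_m(x+s)$ can differ only if $x+s$ lies in $[0,\sigma_m)$ modulo $\rho_m$. These $x$ form a set of measure $\sigma_m/\rho_m\le\gamma_m$. So for each $t$ the product changes only on a set of $x$ of measure at most $m\gamma_m$.

Second, replace $g_m$ by $g_{m-1}=D_{\rho_{m-1}}g_m$ in the factors with $n<m$, one at a time. For these $n$ we have $\rho_{m-1}\le\eta_mc_{m-1}\le\eta_mc_n$. By Lemma 8, each replacement costs at most $\gamma_m/N_m$ on each of the $N_m$ intervals.

Third, replace $x$ by $x_{m-1}$ in the factors with $n<m$. If $m=1$ there is nothing to do. Otherwise $\sigma_{m-1}/\rho_{m-1}\le\gamma_m$, and we argue as in the first step. ∎

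**11. Lemma.** There are Borel sets $B^*,B_1,B_2,\dots\subseteq\mathbb T$ with $\mu(B^*)\le0.04$ and $\sum_m\mu(B_m)\le0.02$ such that
$$1-2g_m(x+s)\le1_{B_m}(x+s)\qquad\text{for }m\ge1,\ x\notin B^*,\ 0\le s\le c_m.\tag{3}$$

*Proof.* Call a dyadic interval $Q$ *poor* if $\mu(E\cap Q)<|Q|/2$. The maximal poor intervals are disjoint, and their total length is at most $2\mu(\mathbb T\setminus E)\le0.02$. Let $B_m$ be the union of those with $\rho_m\le|Q|<\rho_{m-1}$. Let $B^*$ be the union of the sets $Q\cup(Q-|Q|)$ over all maximal poor $Q$. The bounds on the measures follow.

If $g_m(x+s)\ge\frac12$ then (3) is clear. Otherwise $x+s$ lies in a maximal poor interval $Q$ with $|Q|\ge\rho_m$. Since $x\notin B^*$, we have $|Q|<s\le c_m\le\rho_{m-1}$. Hence $x+s\in B_m$, and (3) holds again. ∎

**12. Lemma.** There is a Borel set $S\subseteq E$ with $\mu(S)\ge0.86$ such that for every $x\in S$ the set $T(E,x)\cap J$ carries a nonzero finite measure $\nu$ with
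$$\nu(L)\le6\cdot2^m|L|\qquad\text{for all }m\ge1\text{ and all intervals }L\text{ with }|L|\ge\ell_m.\tag{4}$$

*Proof.* For each $x$ we define weights $W_m(x,t)$, constant in $t$ on the intervals of $\mathcal I_m$. Let $W_0=2$. For $t\in I\in\mathcal I_m$ let
$$W_m(x,t)=W_{m-1}(x,t)\,\min\Big\{2,\ \frac{\int_Iw_{m-1}(x,u)\,du}{\int_Iw_m(x,u)\,du}\Big\},$$
where the quotient is read as $\infty$ if its denominator is $0$. Let $\nu^x_m$ be the measure on $J$ with density $W_m(x,\cdot)\,w_m(x,\cdot)$. We note three properties.

(a) $\nu_0^x(J)=1$, and $W_m\le2^{m+1}$.

(b) $\nu^x_m$ depends on $x$ only through $x_m$. This holds because $x_m$ determines $x_k$ for $k\le m$.

(c) For $I\in\mathcal I_m$ the weight $W_{m-1}$ is constant on $I$, and
$$\nu^x_m(I)=W_{m-1}\min\Big\{2\int_Iw_m,\ \int_Iw_{m-1}\Big\}\le\nu^x_{m-1}(I).$$
Hence $\nu^x_k(I)\le\nu^x_m(I)$ for all $k\ge m$.

By (c), the masses $\nu^x_m(J)$ decrease to a limit $M(x)\in[0,1]$, which is a Borel function of $x$. Let $S=\{x:M(x)>0\}$.

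We estimate the mass which is lost. Let $x\notin B^*$ and $I\in\mathcal I_m$. By (3),
$$w_{m-1}(x,t)-2v_m(x,t)\le w_{m-1}(x,t)\,1_{B_m}(x+p_m(t)).$$
Therefore, by (c) and (a),
$$\begin{aligned}\nu^x_{m-1}(I)-\nu^x_m(I)&=W_{m-1}\Big(\int_Iw_{m-1}-2\int_Iw_m\Big)_+\\
&\le\nu^x_{m-1}\{t\in I:x+p_m(t)\in B_m\}+2^{m+1}\Big|\int_I(w_m-v_m)\Big| .\end{aligned}$$
Summing over $I$ gives
$$\nu^x_{m-1}(J)-\nu^x_m(J)\le\nu^x_{m-1}\{t:x+p_m(t)\in B_m\}+2^{m+1}\Delta_m(x).\tag{5}$$

Let $Q$ be a dyadic interval of length $\sigma_{m-1}$. By (b), $\nu^x_{m-1}$ is the same measure $\nu^Q$ for all $x\in Q$, and its mass is at most $1$. Also $0\le p_m(t)\le c_m\le|Q|$ for $t\in J$. By Fubini's theorem,
$$\begin{aligned}\int_Q\nu^x_{m-1}\{t:x+p_m(t)\in B_m\}\,dx&=\int_J\mu\big(B_m\cap(Q+p_m(t))\big)\,d\nu^Q(t)\\
&\le\mu(B_m\cap Q)+\mu\big(B_m\cap(Q+|Q|)\big).\end{aligned}$$
The sum over all $Q$ is at most $2\mu(B_m)$. Now integrate (5) over $\mathbb T\setminus B^*$ and sum over $m$. Lemmas 10 and 11 give
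$$\int_{\mathbb T\setminus B^*}(1-M(x))\,dx\le2\sum_m\mu(B_m)+\sum_m2^{m+1}\cdot3m\gamma_m\le0.04+0.06 .$$
Thus $\mu(\mathbb T\setminus S)\le0.1+\mu(B^*)\le0.14$.

Fix $x\in S$, and let $\nu$ be a weak limit of a subsequence of $\langle\nu^x_k\rangle$. Since $J$ is compact, $\nu(J)=M(x)>0$. For an open interval $L$ and any $m\geq1$, property (c) gives
$$\nu(L)\le\sum\{\nu^x_m(I):I\in\mathcal I_m,\ I\cap L\ne\emptyset\}.\tag{6}$$
If $|L|\ge\ell_m$, these intervals $I$ have total length at most $3|L|$. By (a) we obtain (4) for open intervals, and hence for all intervals.

Finally, let $t$ be in the support of $\nu$. Apply (6) to $L=(t-\ell_m,t+\ell_m)$. We get a point $t_m\in J$ with $|t_m-t|\le2\ell_m$ and $w_m(x,t_m)>0$. So for each $n\le m$ the point $x_m+p_n(t_m)$ is within $\rho_m$ of $E$. Keep $n$ fixed and let $m\to\infty$. Since $E$ is closed, $x+p_n(t)\in E$.

Thus $\nu$ is carried by $T(E,x)$. Since $p_n(t)\to0$, we also have $x\in E$. ∎

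**13. Lemma.** Let $F\subseteq\mathbb R$ be compact with $\mu(F)>0$. There is a $b>0$ such that, whenever $\bar c$ satisfies (1) and $c_1\le b$, some Borel set $S\subseteq F$ of positive measure has the following property. For every $x\in S$, the set $T(F,x)\cap J$ carries a nonzero finite measure satisfying (4).

*Proof.* By the density theorem there is a closed interval $K$ with $\mu(F\cap K)\ge0.99|K|$. Let $b=|K|/2$. An increasing affine change of the variable $x$ multiplies all the $c_n$ by the same number, and so preserves (1). We may therefore assume that $K=[0,1]$ and $c_1\le\frac12$.

Apply Lemma 12 to the image of $F\cap K$ in $\mathbb T$, and keep only the points $x\in(0,\frac12)$ of the resulting set. They have measure at least $0.36$. For these $x$ and for $t\in J$, the points $x$ and $x+p_n(t)$ lie in $(0,1)$. So if they belong to $F\cap K$ modulo $1$, they belong to $F$. ∎

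**14. Proof of Theorem 2.** Let $\delta_n$ be as in 9 and let $\bar c$ satisfy (1).

A set which carries a nonzero measure $\nu$ satisfying (4) has Hausdorff dimension $1$. Indeed, if $\ell_m\le|L|<\ell_{m-1}$, then $m\le1+\sqrt{\log_2(1/|L|)}$. So for each $s<1$ we have $\nu(L)\le|L|^s$ for all sufficiently short intervals $L$, and the mass distribution principle applies.

We may assume that $E$ is bounded, and it suffices to treat each $r=1/k$ separately. Call $x\in E$ *good* if $T(E,x)\cap(0,r)$ has dimension $1$. Choose a Borel set $S_0$ of good points whose measure is as large as possible.

Suppose that $\mu(E\setminus S_0)>0$. Take a compact $F\subseteq E\setminus S_0$ of positive measure, and let $b$ be as in Lemma 13. Choose $0<a<r$ with $c_1a^{\alpha_1}\le b$. Since $a<1$ and $\bar\alpha$ is increasing, the sequence $c_n'=c_na^{\alpha_n}$ satisfies (1). Moreover $c_n't^{\alpha_n}=p_n(at)$.

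Apply Lemma 13 to $\bar c'$. It gives a Borel set of positive measure of points $x\in F$ for which $T(E,x)\cap aJ$ has dimension $1$. These points are good, which contradicts the choice of $S_0$. ∎

## §3. The limits of Theorem 2

Following [16], a *corset* is a nondecreasing unbounded function from the natural numbers to the positive integers. The next theorem says that $T(E,x)$ can be guaranteed to miss positive measure by no more than a prescribed corset, but cannot be guaranteed to have positive measure. Part (b) is the analogue of a theorem of Kolountzakis [11] on dilations.

**15. Theorem.** Let $\bar\alpha$ be an exponent sequence.

(a) For every corset $f$, the $\delta_n$ can be chosen so that (1) implies the following. For every measurable $E$ and almost every $x\in E$, the set $T(E,x)$ carries a nonzero measure $\nu$ with
$$\nu(L)\le|L|\,f(\lceil1/|L|\rceil)$$
for all sufficiently short intervals $L$.

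(b) For every $\bar c$ and every $\varepsilon\in(0,1)$ there is a closed $E\subseteq[0,1]$ with $\mu(E)\ge1-\varepsilon$ such that $\bigcup_{x\in\mathbb R}T(E,x)$ is null.

*Proof.* (a) In 9 choose the $N_m$ so that also $f(N_m)\ge2^{m+1}$. If $\ell_m\le|L|<\ell_{m-1}$, then $f(\lceil1/|L|\rceil)\ge2^m$. So (4) gives the required bound up to a factor $6$. Since $f$ is nondecreasing, the dilation by $a<1$ in 14 costs at most a further factor $1/a$. Multiply the measure by $a/6$ and argue as in 14.

(b) Fix $k\ge2$. For $M$ large, the open set
$$O=\{z\in\mathbb T^M:\text{ every gap between }z_1,\dots,z_M\text{ is shorter than }\varepsilon2^{-k}\}$$
has Haar measure greater than $1-k^{-2}$.

A nontrivial integer combination of $p_1,\dots,p_M$ is a nonconstant analytic function on $(0,\infty)$. It therefore maps Lebesgue measure on $[1/k,k]$ to an absolutely continuous measure. By the Riemann–Lebesgue lemma and Weyl's criterion, the curve $t\mapsto(\theta p_n(t))_{n\le M}$, $t\in[1/k,k]$, becomes equidistributed in $\mathbb T^M$ as $\theta\to\infty$.

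Choose a positive integer $\theta_k$ for which this curve lies in $O$ outside a set of $t$ of measure less than $1/k$. Let
$$G_k=\{y:\theta_ky\in(0,\varepsilon2^{-k})\bmod1\},\qquad E=[0,1]\setminus\bigcup_{k\ge2}G_k.\tag{7}$$
Then $E$ is closed and $\mu(E)\ge1-\varepsilon$. If $(\theta_kp_n(t))_{n\le M}\in O$, then for every $x$ some $x+p_n(t)$ lies in $G_k$. So for each $k$, the set $[1/k,k]\cap\bigcup_xT(E,x)$ has outer measure less than $1/k$. ∎

The argument of Falconer [7] and Eigen [6] shows that a condition such as (1) cannot be omitted.

**16. Theorem.** If $\bar\alpha$ is bounded, $c_n\to0$ and $c_{n+1}/c_n\to1$, then $(\bar\alpha,\bar c)$ is not universal.

*Proof.* Fix $k\ge2$. Uniformly on $[1/k,k]$ we have $p_n(t)\to0$ and $p_{n+1}(t)/p_n(t)\to1$. Choose $n_0$ so that on this interval the ratio exceeds $1-2^{-k-1}$ for $n\ge n_0$. Then choose an integer $\theta_k$ with $2/\theta_k<p_{n_0}(1/k)$. Define $G_k$ and $E$ by (7) with $\varepsilon=1$, so that $\mu(E)\ge\frac12$.

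Let $x\in\mathbb R$ and $t\in[1/k,k]$. The set $G_k-x$ contains an interval $(a,b)\subseteq(0,2/\theta_k]$ of length $2^{-k}/\theta_k$. Let $n\ge n_0$ be the last index with $p_n(t)\ge b$. Then
$$b>p_{n+1}(t)>b\,(1-2^{-k-1})\ge a,$$
so $x+p_{n+1}(t)\notin E$. ∎

## §4. An infinite universal set for slightly bent dilations

In the next theorem the map $\varphi$, unlike the maps in [8], does not depend on $E$. Erdős's conjecture asserts that the theorem fails for $\varepsilon=0$.

**17. Theorem.** For every $\varepsilon\in(0,1)$ there are an infinite compact set $A\subseteq\mathbb R$ and a homeomorphism $\varphi$ of $\mathbb R$, with $\varphi(0)=0$ and
$$1-\varepsilon\le\frac{\varphi(y)-\varphi(y')}{y-y'}\le1+\varepsilon\qquad(y\ne y'),$$
such that every set of positive measure contains $x+\varphi(tA)$ for some $x\in\mathbb R$ and some $t>0$.

*Proof.* Take a rational $\beta\in(0,\varepsilon)$ with $2^{1-\beta}-1\ge1-\varepsilon$. Let $\alpha_n=1+\beta n/(n+1)$, and let $\delta_n$ be as in 9.

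Choose powers of four $u_1<u_2<\dots$ growing so fast that the numbers $a_n=8^{-u_n}$ satisfy $a_{n+1}\le\delta_na_n$. Put
$$A=\{0\}\cup\{a_n:n\ge1\},\qquad r_k=8^{-2\cdot4^k}\quad(k\ge1).$$
By the uniqueness of binary expansions, the sums $u_n+2\cdot4^k$ are distinct for distinct pairs $(n,k)$. So the intervals $[b/4,b]$ with $b=r_ka_n$ are pairwise disjoint.

For $b=r_ka_n$ define
$$\varphi(bt)=b\,t^{\alpha_n}\qquad(t\in J).$$
Put $\varphi(b/4)=b/4$ and let $\varphi$ be affine on $[b/4,b/2]$. Outside all the intervals $[b/4,b]$ let $\varphi$ be the identity.

The map $\varphi$ is continuous. Its derivative lies in $[2^{-\beta},1+\beta]$ on $(b/2,b)$, and in $[2^{1-\beta}-1,1]$ on $(b/4,b/2)$. This gives the stated bounds on its difference quotients.

Given a set $E$ of positive measure, take a compact $F\subseteq E$ of positive measure. For large $k$, Lemma 13 applies to $F$ and the sequence $c_n=r_ka_n$. It gives $x\in F$ and $t\in J$ such that
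$$x+\varphi(r_kt\,a_n)=x+r_ka_nt^{\alpha_n}\in F\qquad\text{for every }n\geq1.$$
Hence $x+\varphi(r_ktA)\subseteq E$. ∎
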